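\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}

\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}

\title[The Gerstenhaber bracket by antisymmetrization]{The Gerstenhaber bracket by antisymmetrization for polynomial skew group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Negron and Witherspoon that expresses the Gerstenhaber bracket on the Hochschild cohomology of $S(V)\# G$ as a sum of projected Schouten brackets. In place of explicit cocycles or homotopies, the proof uses the Leibniz rule for the antisymmetrization of a Hochschild cocycle. It applies whenever the order of $G$ is invertible in the base field.
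\end{abstract}

\maketitle

\section{Introduction}

We determine the Gerstenhaber bracket for the skew group algebra of a finite group acting linearly on a polynomial ring, working directly from the definition of the bracket. The answer is due to Negron and Witherspoon~\cite{NW}, in characteristic~$0$. Before them, Halbout and Tang~\cite{HT} had obtained it in special cases, and Shepler and Witherspoon~\cite{SW} had given cochain-level formulas and vanishing theorems. Each of these papers depends on an explicit construction: twisted cocycles in~\cite{HT}, quantum partial derivatives in~\cite{SW}, and a homotopy for the Koszul resolution in~\cite{NW}. We show that no such construction is needed.

To state the result, let $V$ be a finite dimensional representation of a finite group $G$. For each $g\in G$ there is a subspace $H_g$ of the space $S(V)\ot\Wedge^\bu V^*$ of polyvector fields, and a projection $p_g$ onto it, both determined by the decomposition $V=V^g\oplus(1-g)V$. As a graded vector space, $\HH^\bu(S(V)\# G)$ is $(\bigoplus_g H_g\,g)^G$; see~\cite{Farinati,GK}. Write $\{\ ,\ \}$ for the Schouten bracket.

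\medskip
\noindent{\bf Theorem \ref{thm:main}.} {\em Suppose that $|G|$ is invertible in the base field. For $G$-invariant elements $X=\sum_g X_g\,g$ and $Y=\sum_h Y_h\,h$ of $\bigoplus_g H_g\,g$, the Gerstenhaber bracket is}
\[
[X,Y]=\sum_{g,h\in G}p_{gh}\{X_g,Y_h\}\,gh .
\]

In characteristic $0$ this is \cite[Theorem 5.2.3]{NW}, and the proof there is the only one we know of for arbitrary $G$ and $V$. It starts from the theory of brackets on subresolutions of the bar resolution developed in~\cite{NWalt}. It then constructs a $\mathrm{GL}(V)$-invariant homotopy, verifies the homotopy equation through seventeen identities among ratios of factorials, derives a closed formula for the resulting circle product, and compares this with the case of the trivial group.

We replace all of these steps by one observation. Represent $X$ and $Y$ by Hochschild cocycles $\sum\alpha_g\,g$ and $\sum\beta_h\,h$ that restrict to them on the Koszul resolution. When $\beta_h$ is inserted into $\alpha_g$ and the result is antisymmetrized on $V$, the cocycle $\alpha_g$ is evaluated only on the subalgebra $S(V^h)$. On this subalgebra $g$ acts as $gh$ does, and $gh$ acts trivially modulo the ideal killed by $p_{gh}$. So for the purpose of the computation $\alpha_g$ is an ordinary, untwisted cocycle. The antisymmetrization of such a cocycle is a derivation in each variable, and this produces the derivatives in the Schouten bracket.

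The ingredients have the following sources. The derivation property (Lemma~\ref{lem:leibniz}) is classical: it is dual to the fact that antisymmetrization maps K\"ahler forms to Hochschild homology, see~\cite{HKR} and \cite[\S1.3]{Loday}. Computing on the bar complex and then antisymmetrizing is the framework of~\cite{HT,SW}. The two facts in Lemma~\ref{lem:fixed}, and the final reindexing together with Lemma~\ref{lem:conj}, are taken from the proof of \cite[Theorem 5.2.3]{NW}. We prove all three lemmas here. Our contribution is Proposition~\ref{prop:circle}, which combines the first two lemmas to evaluate the circle product without a formula for either cocycle.

Section~\ref{sec:setup} recalls the standard identifications that are needed to state the theorem. The proof occupies Sections~\ref{sec:circle} and~\ref{sec:main}. In Section~\ref{sec:cor} we deduce that the bracket respects the codimension grading.

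Throughout, $k$ is a field in which $|G|$ is invertible, $\ot=\ot_k$, and $A=S(V)$. The action on $V$ need not be faithful. All actions are written as left superscripts, and $G$ acts on functions by $({}^sf)(x)={}^s(f({}^{s^{-1}}x))$. Thus $(ag)(bh)=a\,{}^gb\,gh$ in $A\# G$.

\section{Cochains and polyvector fields}\label{sec:setup}

The material in this section is well known~\cite{Farinati,GK,HT,SW}. We include the reasons for each identification, since we allow positive characteristic.

\subsection{Cochains on a skew group algebra}

A Hochschild $n$-cochain on an algebra $R$, with values in a bimodule $M$, is a linear map $f:R^{\ot n}\to M$. Its differential is
\begin{equation}\label{eq:delta}
\begin{aligned}
(\delta f)(a_0,\dots,a_n)={}&a_0f(a_1,\dots,a_n)+\sum_{j=1}^{n}(-1)^jf(a_0,\dots,a_{j-1}a_j,\dots,a_n)\\
&+(-1)^{n+1}f(a_0,\dots,a_{n-1})\,a_n .
\end{aligned}
\end{equation}
For $M=R$ and cochains $f,f'$ of degrees $m,n$, put
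\[
(f\circ f')(a_1,\dots,a_{m+n-1})=\sum_{j=1}^m(-1)^{(j-1)(n-1)}
f\big(a_1,\dots,a_{j-1},f'(a_j,\dots,a_{j+n-1}),a_{j+n},\dots\big).
\]
The Gerstenhaber bracket~\cite{Gerstenhaber} on $\HH^\bu(R)$ is induced by $[f,f']=f\circ f'-(-1)^{(m-1)(n-1)}f'\circ f$.

A cochain on $A$ with values in $A\# G$ is a sum $\alpha=\sum_g\alpha_g\,g$ with $\alpha_g:A^{\ot n}\to A$. We have $\delta\alpha=\sum_g(\delta_g\alpha_g)\,g$, where $\delta_g$ is given by~\eqref{eq:delta} with the final factor $a_n$ replaced by ${}^ga_n$. We call a map killed by $\delta_g$ a {\em $g$-cocycle}. The group acts on this complex by ${}^s\alpha=\sum_g{}^s\alpha_g\,sgs^{-1}$.

An invariant cochain $\alpha$ extends to $A\# G$ by
\[
\tilde\alpha(a_1g_1,\dots,a_ng_n)=\alpha(a_1,{}^{g_1}a_2,\dots,{}^{g_1\cdots g_{n-1}}a_n)\,g_1\cdots g_n .
\]
Since $kG$ is separable, the quotient $(A\# G)^{\ot_{kG}(\bu+2)}$ of the bar resolution is again a projective bimodule resolution of $A\# G$. The cochains that factor through it are exactly the $\tilde\alpha$. Hence $\alpha\mapsto\tilde\alpha$ is a quasi-isomorphism from the invariant cochains to the Hochschild complex of $A\# G$, and restriction of the arguments to $A$ induces the inverse isomorphism
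\begin{equation}\label{eq:res}
\HH^\bu(A\# G)\cong\HH^\bu(A,A\# G)^G .
\end{equation}
For invariant $\alpha,\beta$ of degrees $m,n$, the definitions give
\begin{equation}\label{eq:circle}
(\tilde\alpha\circ\tilde\beta)|_A=\sum_{g,h\in G}(\alpha_g\circ_h\beta_h)\,gh ,
\end{equation}
where $\circ_h$ is defined by the same formula as $\circ$, except that $h$ is applied to the arguments $a_{j+n},\dots,a_{m+n-1}$ standing to the right of the inserted cochain.

\subsection{Antisymmetrization}

Let $T=A\ot\Wedge^\bu V^*$ be the algebra of polyvector fields, with product written as juxtaposition. Let $x_1,\dots,x_d$ be a basis of $V$, with dual basis $\partial_1,\dots,\partial_d$. For any sequence of indices $I=(i_1,\dots,i_n)$, write $|I|=n$, $x_I=(x_{i_1},\dots,x_{i_n})$ and $\partial_I=\partial_{i_1}\cdots\partial_{i_n}$. The {\em antisymmetrization} of an $n$-cochain $f$ is
\[
\hat f(a_1,\dots,a_n)=\sum_{\sigma\in S_n}\sgn(\sigma)f(a_{\sigma(1)},\dots,a_{\sigma(n)}).
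\]
For $f:A^{\ot n}\to A$, the restriction of $\hat f$ to $V$ is the polyvector field
\begin{equation}\label{eq:eps}
\eps(f)=\sum_{I\text{ increasing}}\hat f(x_I)\,\partial_I=\sum_{\text{all }I}f(x_I)\,\partial_I .
\end{equation}
The map $\eps$ is independent of the basis and $G$-equivariant. It is surjective, because the values $f(x_I)$ can be prescribed freely. It is also the map induced by the standard embedding of the Koszul resolution $A\ot\Wedge^\bu V\ot A$ in the bar resolution of $A$. So for each $g$ it is a quasi-isomorphism
\begin{equation}\label{eq:qis}
\eps:\big(\Hom_k(A^{\ot\bu},A),\,\delta_g\big)\longrightarrow(T,E_g),
\end{equation}
where the differential on $T$ is left multiplication by $E_g=\sum_i(x_i-{}^gx_i)\partial_i$.

\subsection{The group components of cohomology}

Averaging over $\langle g\rangle$ gives $V=V^g\oplus(1-g)V$. Call a basis of $V$ {\em adapted to $g$} if it is a union of bases of the two summands. For such a basis, let $\omega_g$ be the product of the $\partial_i$ with $x_i\in(1-g)V$. These $\partial_i$ form a basis of the annihilator of $V^g$ in $V^*$. Put
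\[
H_g=S(V^g)\ot\omega_g\Wedge^\bu V^*\ \subset\ T,
\]
and let $\I_g\subset A$ be the ideal generated by $(1-g)V$. The projection $p_g:T\to H_g$ sets the variables in $(1-g)V$ equal to zero and discards each $\partial_I$ not divisible by $\omega_g$. In particular,
\begin{equation}\label{eq:kill}
p_g(\I_gT)=0 .
\end{equation}
The space $H_g\,g$ is written $S(V^g)\ot\Wedge^{\bu-\codim V^g}(V^g)^*\det_g^\perp$ in~\cite{NW}.

The complex $(T,E_g)$ is a tensor product of two factors. One is $S(V^g)\ot\Wedge^\bu(V^g)^*$, with zero differential. The other is the Koszul cochain complex of $S((1-g)V)$ on the elements $x_i-{}^gx_i$ with $x_i\in(1-g)V$. These elements form a basis of $(1-g)V$, so the second factor has cohomology $k\omega_g$. Thus $H_g$ consists of cocycles and maps isomorphically to the cohomology of $(T,E_g)$. Since $E_gT\subset\I_gT$, the map $p_g$ takes each cocycle to its representative in $H_g$.

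We have ${}^sH_g=H_{sgs^{-1}}$, and $\sum_gX_g\,g$ is invariant when ${}^sX_g=X_{sgs^{-1}}$ for all $s,g$. Combining the above with \eqref{eq:res} and~\eqref{eq:qis} gives the identification used in the theorem:
\begin{equation}\label{eq:ident}
\HH^\bu(A\# G)\cong\Big(\bigoplus_{g\in G}H_g\,g\Big)^G,\qquad
[f]\longmapsto\sum_gp_g\eps(f_g)\,g,\quad\text{where } f|_A=\sum_gf_g\,g .
\end{equation}

\begin{lemma}\label{lem:lift}
For every homogeneous invariant element $X=\sum_gX_g\,g$ with $X_g\in H_g$, there is an invariant cocycle $\alpha=\sum_g\alpha_g\,g$ such that $\eps(\alpha_g)=X_g$ for all $g$.
\end{lemma}

\begin{proof}
By \eqref{eq:qis} there is a $g$-cocycle $f_g$ with $\eps(f_g)=X_g-E_gW_g$ for some $W_g\in T$. Choose $w_g$ with $\eps(w_g)=W_g$. Then $\sum_g(f_g+\delta_gw_g)\,g$ is a cocycle with image $X$. Its average over $G$ has the same image, since $\eps$ is equivariant and $X$ is invariant.
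\end{proof}

\section{A congruence for the circle product}\label{sec:circle}

We now show that $\eps$ takes each summand of~\eqref{eq:circle} to one of the two terms of a Schouten bracket, modulo $\I_{gh}$.

\subsection{The Schouten bracket and fixed spaces}

For $v\in V$ and $b\in A$, the contractions $\iota_v$ and $\iota_b$ are the $A$-linear operators on $T$ given by
\[
\iota_v(\lambda_1\cdots\lambda_m)=\sum_{j=1}^m(-1)^{j-1}\lambda_j(v)\,\lambda_1\cdots\lambda_{j-1}\lambda_{j+1}\cdots\lambda_m,
\qquad
\iota_b=\sum_i\frac{\partial b}{\partial x_i}\,\iota_{x_i},
\]
where $\lambda_j\in V^*$. They do not depend on the basis. Define a bilinear operation on $T$ by
\[
X\diamond(b\eta)=\eta\;\iota_bX\qquad(X\in T,\ b\in A,\ \eta\in\Wedge^\bu V^*).
\]
The Schouten bracket of polyvector fields of degrees $m$ and $n$ is
\begin{equation}\label{eq:schouten}
\{X,Y\}=X\diamond Y-(-1)^{(m-1)(n-1)}\,Y\diamond X .
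\end{equation}
As in~\cite{NW}, the signs are those that match the Gerstenhaber bracket for the trivial group. Another common convention differs by the factor $(-1)^{(m-1)(n-1)}$.

\begin{lemma}\label{lem:fixed}
Let $g,h\in G$.
\begin{enumerate}
\item If $b\in S(V^h)$, then ${}^gb\equiv b$ modulo $\I_{gh}$.
\item If $\eta\in\omega_h\Wedge^\bu V^*$ and $\lambda\in V^*$ vanishes on $V^h$, then $\eta\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have ${}^gb={}^{gh}b$, and $gh$ acts trivially on $A/\I_{gh}$. For (2), the element $\omega_h$ lies in the top exterior power of the annihilator of $V^h$, and $\lambda$ lies in that annihilator.
\end{proof}

\subsection{The Leibniz rule and the circle product}

\begin{lemma}\label{lem:leibniz}
Let $B$ be a commutative algebra and $M$ a $B$-module, regarded as a bimodule with equal left and right actions. If $f:B^{\ot m}\to M$ is a cocycle, $m\geq1$, then $\hat f$ is a derivation in its first argument.
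\end{lemma}

\begin{proof}
Add up the equations $\sgn(\sigma)\,(\delta f)(a_{\sigma(0)},\dots,a_{\sigma(m)})=0$ over all orderings of the letters $a_0,\dots,a_m$ in which $a_0$ comes before $a_1$, and expand by~\eqref{eq:delta}.

A term containing a product $a_ia_j$ with $\{i,j\}\neq\{0,1\}$ cancels against the term from the ordering with these two neighbors interchanged. A term in which $a_i$, $i\geq2$, acts on the left cancels against the term from the ordering with $a_i$ moved to the end, in which it acts on the right. Indeed, this move has sign $(-1)^m$, and the last term of~\eqref{eq:delta} has sign $(-1)^{m+1}$.

Three kinds of terms remain. Those in which $a_0$ acts on the left sum to $a_0\hat f(a_1,a_2,\dots,a_m)$. Those in which $a_1$ acts on the right sum to $(-1)^{m-1}(-1)^{m+1}a_1\hat f(a_0,a_2,\dots,a_m)$. A term containing $a_0a_1$ preceded by $r$ letters has sign $(-1)^{r+1}$ times the sign of the ordering of $a_2,\dots,a_m$, so these terms sum to $-\hat f(a_0a_1,a_2,\dots,a_m)$. Hence
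\[
\hat f(a_0a_1,a_2,\dots,a_m)=a_0\hat f(a_1,a_2,\dots,a_m)+a_1\hat f(a_0,a_2,\dots,a_m).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:circle}
Let $g,h\in G$. Let $f:A^{\ot m}\to A$ be a $g$-cocycle, and let $f':A^{\ot n}\to A$ satisfy $\eps(f')\in H_h$. Then
\[
\eps(f\circ_hf')\equiv\eps(f)\diamond\eps(f')\pmod{\I_{gh}T}.
\]
\end{proposition}

\begin{proof}
Both sides vanish if $m=0$, so let $m\geq1$. Use a basis adapted to $h$, and write
\[
\eps(f')=\sum_Jf'(x_J)\,\partial_J=\sum_rb_r\eta_r,\qquad b_r\in S(V^h),\quad\eta_r\in\omega_h\Wedge^\bu V^*,
\]
with each $\eta_r$ of degree $n$. Sum over all sequences $I,J,L$ with $|J|=n$ and $|I|+|L|=m-1$. By~\eqref{eq:eps},
\begin{align*}
\eps(f\circ_hf')&=\sum_{I,J,L}(-1)^{|I|(n-1)}f\big(x_I,f'(x_J),{}^hx_L\big)\,\partial_I\partial_J\partial_L\\
&=\sum_r\sum_{I,L}(-1)^{|I|}f\big(x_I,b_r,{}^hx_L\big)\,\eta_r\partial_I\partial_L .
\end{align*}
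By Lemma~\ref{lem:fixed}(2), $\eta_r\partial_i=0$ unless $x_i\in V^h$. So only those terms contribute in which all entries of $x_I$ and $x_L$ lie in $V^h$, and for these ${}^hx_L=x_L$. Collecting the terms in which $(I,L)$ is a rearrangement of a given increasing sequence $K$, we obtain
\begin{equation}\label{eq:collected}
\eps(f\circ_hf')=\sum_r\sum_K\hat f(b_r,x_K)\,\eta_r\partial_K ,
\end{equation}
where $K$ runs over the increasing sequences of length $m-1$ with all entries of $x_K$ in $V^h$.

Every argument of $f$ in~\eqref{eq:collected} lies in $S(V^h)$. Restrict $f$ to this subalgebra and reduce its values modulo $\I_{gh}$. By Lemma~\ref{lem:fixed}(1), the equation $\delta_gf=0$ becomes the untwisted equation $\delta f=0$. Thus Lemma~\ref{lem:leibniz} applies with $B=S(V^h)$ and $M=A/\I_{gh}$, and gives
\[
\hat f(b_r,x_K)\equiv\sum_i\frac{\partial b_r}{\partial x_i}\,\hat f(x_i,x_K)\pmod{\I_{gh}} .
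\]
By~\eqref{eq:eps}, the right side is the coefficient of $\partial_K$ in $\iota_{b_r}\eps(f)$. For the increasing sequences $K$ omitted from~\eqref{eq:collected} we have $\eta_r\partial_K=0$. Therefore \eqref{eq:collected} is congruent to $\sum_r\eta_r\,\iota_{b_r}\eps(f)=\eps(f)\diamond\eps(f')$.
\end{proof}

\section{Brackets}\label{sec:brackets}

\subsection{The bracket formula}\label{sec:main}

The two circle products formed from a $g$-component and an $h$-component lie in the components $gh$ and $hg$. Conjugation by $g$ brings them together, and the next lemma shows that it does not affect the formula.

\begin{lemma}\label{lem:conj}
If $X\in H_g$ and $Y\in H_h$, then ${}^gY\diamond X\equiv Y\diamond X$ modulo $\I_{gh}T$.
\end{lemma}

\begin{proof}
We may take $X=a\xi$ and $Y=b\eta$, with $a\in S(V^g)$, $\xi\in\omega_g\Wedge^\bu V^*$, $b\in S(V^h)$ and $\eta\in\Wedge^\bu V^*$. In a basis adapted to $g$, the polynomial $a$ involves only variables $x_i\in V^g$, and for these $\iota_{x_i}$ commutes with $g$. So
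\[
{}^gY\diamond X=\sum_{x_i\in V^g}{}^gb\,\frac{\partial a}{\partial x_i}\;\xi\;{}^g(\iota_{x_i}\eta).
\]
By Lemma~\ref{lem:fixed}(1), ${}^gb\equiv b$. For $\lambda\in V^*$ the form ${}^g\lambda-\lambda$ vanishes on $V^g$, so $\xi\,{}^g\lambda=\xi\lambda$ by Lemma~\ref{lem:fixed}(2). Applying this to one factor at a time gives $\xi\,{}^g\zeta=\xi\zeta$ for every $\zeta\in\Wedge^\bu V^*$. We may therefore erase both superscripts $g$ in the summand, which leaves $Y\diamond X$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X=\sum_gX_g\,g$ and $Y=\sum_hY_h\,h$ be $G$-invariant elements of $\bigoplus_gH_g\,g$. Under the identification~\eqref{eq:ident}, their Gerstenhaber bracket in $\HH^\bu(S(V)\# G)$ is
\[
[X,Y]=\sum_{g,h\in G}p_{gh}\{X_g,Y_h\}\,gh .
\]
In particular, the right side is a $G$-invariant cocycle.
\end{theorem}

\begin{proof}
We may assume that $X$ and $Y$ are homogeneous, of degrees $m$ and $n$. Lift them to invariant cocycles $\alpha$ and $\beta$ by Lemma~\ref{lem:lift}. Then $\tilde\alpha$ and $\tilde\beta$ represent $X$ and $Y$, so $[X,Y]$ is the image of the class of $[\tilde\alpha,\tilde\beta]$ under~\eqref{eq:ident}. By \eqref{eq:circle}, Proposition~\ref{prop:circle} and~\eqref{eq:kill}, this image is
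\[
\sum_{g,h}p_{gh}(X_g\diamond Y_h)\,gh-(-1)^{(m-1)(n-1)}\sum_{g,h}p_{hg}(Y_h\diamond X_g)\,hg .
\]
In the second sum replace $h$ by $ghg^{-1}$. Since $Y_{ghg^{-1}}={}^gY_h$, that sum becomes
\[
\sum_{g,h}p_{gh}({}^gY_h\diamond X_g)\,gh=\sum_{g,h}p_{gh}(Y_h\diamond X_g)\,gh ,
\]
by Lemma~\ref{lem:conj} and~\eqref{eq:kill}. The formula now follows from~\eqref{eq:schouten}. The last assertion holds because \eqref{eq:ident} takes its values in $(\bigoplus_gH_g\,g)^G$.
\end{proof}

\subsection{A corollary: codimension and vanishing}\label{sec:cor}

Let $\mathscr D(i)$ be the sum of the spaces $H_g\,g$ with $\codim V^g=i$. In characteristic $0$ the following result is proved in \cite[Section 5.3]{NW} from the explicit circle product formula, and its first part is credited there to Schedler. It can also be read off from Theorem~\ref{thm:main}.

\begin{corollary}
If $X\in\mathscr D(i)^G$ and $Y\in\mathscr D(j)^G$, then $[X,Y]\in\mathscr D(i+j)^G$. If moreover $X$ and $Y$ have cohomological degrees $i$ and $j$, then $[X,Y]=0$.
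\end{corollary}

\begin{proof}
Fix $g,h\in G$. Suppose first that some nonzero $\lambda\in V^*$ vanishes on $V^g+V^h$. Then $\lambda$ divides $\omega_g$, so $X_g=\lambda X'$ for some $X'\in T$. For $b\in S(V^h)$ and $\eta\in\omega_h\Wedge^\bu V^*$ we have $\iota_b\lambda=0$, and hence $X_g\diamond(b\eta)=-\eta\lambda\,\iota_bX'=0$. Thus $X_g\diamond Y_h=0$, and by symmetry $\{X_g,Y_h\}=0$.

So only pairs with $V^g+V^h=V$ contribute to $[X,Y]$. For such a pair,
\[
(1-g)V=(1-g)V^h=(1-gh)V^h\subset(1-gh)V,
\]
and then $(1-h)V\subset(1-gh)V$ because $1-h=(1-gh)-(1-g)h$. Therefore $g$ and $h$ preserve $(1-gh)V$ and act trivially on the quotient, which has dimension $\dim V^{gh}$. Maschke's theorem for $\langle g,h\rangle$ now gives $V^{gh}=V^g\cap V^h$. Since $V^g+V^h=V$, this space has codimension $\codim V^g+\codim V^h$, which proves the first claim. The second follows because $\mathscr D(i+j)$ vanishes in degree $i+j-1$.
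\end{proof}

\end{document}
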